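\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Conditions}{Conditions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Om}{\overline\Omega}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}

\title[Imaging with bubbles at unknown positions]{Acoustic imaging from a single injection of bubbles at unknown positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cloud of $N$ bubbles of size $\eps$ is injected once into an unknown three-dimensional acoustic medium. The number, positions, shapes and material constants of the bubbles are also unknown. The data are the far fields of one incident plane wave, recorded over a band of frequencies at a fixed finite set of receivers.
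\begin{enumerate}
\item We prove that these data determine the mass density, the bulk modulus and the positions of most resonating bubbles, with H\"older stability. For random clouds with a spread of sizes, the convergence is polynomial whenever $N\le\eps^{-\gamma}$ with $\gamma<1$.
\item If $\eps$ and the noise are suitable powers of $1/N$, a bulk modulus of class $C^s$ is recovered with error $N^{-s/3}$, up to logarithms. This rate is optimal, even if the bubbles are known and all directions are measured. Without bubbles, the best possible rate is logarithmic.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Recovering an acoustic medium from waves of bounded frequency is exponentially unstable \cite{Man}. Contrast agents offer a way around this. A small bubble excited near its Minnaert frequency radiates strongly, and its echo carries the value of the background field at its centre. Dabrowski, Ghandriche and Sini \cite{DGS} turned this into a procedure for finding the mass density and the bulk modulus. They place one bubble at a known point, record its echo, and repeat at every point of the target.

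In practice, many bubbles enter together and their positions are not controlled. Locating them from their echoes seems to require the very medium that one is looking for. We show that the medium and the positions can be recovered together from one injection, and we find the optimal resolution.

We write $\Omega_r=\{x\in\R^3:|x|<r\}$. Fix $s>4$, $M,M_0,R\ge2$ and a compact interval $I\subset(0,\infty)$ of positive length. When $s$ is an integer, $C^s$ stands for $C^{s-1,1}$.

\begin{Conditions}
A \emph{medium} is a mass density $\rho$ and a bulk modulus $k$, both equal to $1$ outside $\Omega_1$, with
\[
\rho,k\ge M^{-1},\qquad \|\rho-1\|_{C^{s+2}}+\|k-1\|_{C^s}\le M .
\]
A \emph{cloud} is a finite family of bubbles $D_j=z_j+\eps B_j$, $1\le j\le N$, with disjoint closures and $z_j\in\Omega_R$. Each $B_j$ is a Lipschitz domain which is the image of $\Omega_1$ under an $M_0$-bi-Lipschitz homeomorphism of $\R^3$ fixing $0$. The bubble $D_j$ has density $\eps^2\bar\rho_j$ and bulk modulus $\eps^2\bar k_j$, where $\bar\rho_j,\bar k_j\in[M_0^{-1},M_0]$. A \emph{configuration} is a medium together with a cloud.
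\end{Conditions}

Let $\rho_\eps,k_\eps$ be the coefficients of a configuration. For $\theta\in\Sp$ and $\omega\in I$, the total field is the unique $u\in H^1_{loc}(\R^3)$ such that
\begin{equation}\label{model}
\nabla\cdot(\rho_\eps^{-1}\nabla u)+\omega^2k_\eps^{-1}u=0,\qquad u-e^{i\omega\theta\cdot x}\ \text{ is outgoing}.
\end{equation}
Its far field is defined by $u-e^{i\omega\theta\cdot x}=|x|^{-1}e^{i\omega|x|}u^\infty(\hat x,\theta,\omega)+O(|x|^{-2})$. The same quantities without bubbles are $v(x,\theta,\omega)$ and $v^\infty$. The Minnaert frequency of $D_j$, in the form given in \cite{AFGLZ}, is
\[
\omega_j=\Big(\frac{\bar k_j\,\capa B_j}{\rho(z_j)\,|B_j|}\Big)^{1/2},\qquad\text{where }\capa\Omega_1=4\pi .
\]
The bubble resonates in a spectral line of width of order $\eps$ around $\omega_j$. We measure the overlap of these lines by
\[
t_j(\omega)=\min\Big\{1,\frac{\eps}{|\omega-\omega_j|}\Big\},\qquad
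\Lambda(\omega)=\sum_{i\ne j}\frac{t_i(\omega)t_j(\omega)}{|z_i-z_j|^2},\qquad
\Theta=\frac1\eps\int_I\Lambda(\omega)\,d\omega .
\]
Thus $\Theta$ is a weighted count of the pairs of overlapping lines. Given $h,\beta>0$ and an integer $n\ge1$, we call a configuration \emph{$(h,n,\beta)$-admissible} if:
\begin{itemize}
\item[(A1)] for every ball $U\subset\Omega_2$ of radius $h$ and every interval $J\subset I$ of length $|\log h|^{-3}$, at least $n$ bubbles satisfy $(z_j,\omega_j)\in U\times J$;
\item[(A2)] $\Theta\le n\beta^2$.
\end{itemize}
The first condition says that the bubbles fill the target at scale $h$, with a spread of frequencies. The second says that overlaps are rare. Random clouds satisfy both, see Section \ref{application}.

\begin{theorem}\label{main}
Let $\Gamma\subset\Sp$ be open and nonempty. There are receivers $\hat x_1,\dots,\hat x_m\in\Gamma$, depending only on $s,M,R,I,\Gamma$, with the following property. For $\theta\in\Sp$ and $0<\sigma<s$ there are $C,h_0>0$, depending only on these quantities and $M_0$, such that if two configurations with the same $\eps$ are $(h,n,\beta)$-admissible with $h\le h_0$, and
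\begin{equation}\label{data}
|u^\infty(\hat x_l,\theta,\omega)-\tilde u^\infty(\hat x_l,\theta,\omega)|\le\eta\qquad(1\le l\le m,\ \omega\in I),
\end{equation}
then the following hold.
\begin{enumerate}
\item The two media satisfy
\[
\|\rho-\tilde\rho\|_{L^\infty}+\|k-\tilde k\|_{L^\infty}\le C\mathcal E,\qquad \mathcal E:=h^s+(\eta+\beta)^{\sigma/(s+4)} .
\]
\item With at most $n-1$ exceptions, to each $j$ with $\omega_j\in I$ and $|v(z_j,\theta,\omega_j)|\ge C(\eta+\beta)$ there corresponds a bubble $i$ of the second cloud with
\[
|\omega_j-\tilde\omega_i|\le C\frac\eps\beta,\qquad |z_j-\tilde z_i|\le C\Big(\mathcal E+\frac{\eta+\beta}{|v(z_j,\theta,\omega_j)|}\Big).
\]
\end{enumerate}
\end{theorem}

The procedures of \cite{DGS}, and their later time-domain and numerical versions \cite{SSW,SS,WGL}, use one agent at a time at a known point. Ghandriche and Sini \cite{GS} inject a known periodic array of identical droplets, and Anjana and Sini \cite{AS} allow random centres with a known distribution. Both papers assume a constant mass density, measure a full Neumann-to-Dirichlet map, and invert an effective equation by complex geometrical optics. In Theorem \ref{main} neither the bubbles nor their distribution is known, both coefficients are recovered, and the number of receivers does not depend on $N$, $\eps$ or the resolution. No measurement before the injection is needed, and the media need not be close to each other or free of trapped rays.

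The next theorem shows that the term $h^s$ is sharp, up to logarithms, when $h$ is comparable to the spacing $N^{-1/3}$.

\begin{theorem}\label{lower}
There is $c>0$ with the following property. Take $\rho\equiv1$, any cloud of $N\ge0$ bubbles with $\eps\le c$ and $\Theta\le c$, and any $0<\eta<1/2$. Then there are bulk moduli $k,\tilde k$ satisfying the Conditions such that
\[
\|k-\tilde k\|_{L^\infty}\ge c\,\big((N+1)^{-1/3}|\log\eta|^{-5/3}\big)^s,
\]
while, with this same cloud in both media, $|u^\infty-\tilde u^\infty|+|v^\infty-\tilde v^\infty|\le\eta$ for all $\hat x,\theta\in\Sp$ and $\omega\in I$.
\end{theorem}

For $N=0$ this is an instability of the kind discovered by Mandache \cite{Man}, and our proof follows his idea of counting degrees of freedom.

Several other ideas have antecedents. Bal and Uhlmann \cite{BU} recover an elliptic operator from the $2$-jets of finitely many solutions, given at known points. Lassas, Liimatainen and Salo \cite{LLS} identify points by the values that solutions take there, and \cite{CLLT} does so up to scalar factors. Unlabelled interior sources are treated in \cite{HILS,ISTU} by means of travel times, which need arbitrarily high frequencies and a continuum of receivers. Point-interaction approximations for many bubbles appear in \cite{ACCS}. Localizing individual bubbles, and separating them by frequency, are experimental techniques in super-resolution ultrasound \cite{CJ,Har}. We are not aware of an earlier stability estimate for imaging with contrast agents about which only a priori bounds are known.

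We close this section with some comments on the scope of the results.
\begin{enumerate}
\item The spread of Minnaert frequencies is essential to our method. So is the filling of a neighbourhood of the inhomogeneity. The model is linear and lossless, and the data must resolve lines of width $\eps$.
\item The number $m$ and the constants come from compactness and are not explicit. We do not claim that the exponent of $\eta+\beta$ is optimal.
\item The homogenization regime $N\eps\gtrsim1$ is not covered.
\end{enumerate}

\section{An application to imaging with a random injection}\label{application}

Suppose that the $N$ bubbles are independent and identically distributed. Assume that $(z_j,\omega_j)$ has a probability density which is at most $M_1$ everywhere and at least $M_1^{-1}$ on $\Omega_2\times I$. One example is given by spheres of a single gas, with uniform centres and with radii drawn uniformly from a sufficiently wide interval. The imaging procedure has two steps.
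\begin{enumerate}
\item Inject the cloud, send the plane wave $\theta$, and record $u^\infty(\hat x_l,\theta,\omega)$ for $l\le m$ and $\omega\in I$, with error at most $\eta$.
\item Choose any $(h,n,\beta)$-admissible configuration whose far fields fit the record within $\eta$. Call its medium $(\tilde\rho,\tilde k)$.
\end{enumerate}
The second step is a constrained fit, whose computational cost we do not study.

\begin{corollary}\label{random}
Let $0<\gamma<1$, $0<\sigma<s$ and $N\le\eps^{-\gamma}$. One can choose $h,n,\beta$, in terms of $N,\eps$ and the a priori constants, so that with probability tending to $1$ as $N\to\infty$ the true configuration is admissible and every fit satisfies
\[
\|\rho-\tilde\rho\|_{L^\infty}+\|k-\tilde k\|_{L^\infty}\le C\Big[\Big(\frac{\log^4N}{N}\Big)^{s/3}+(N\eps)^{\sigma/(2s+11)}+\eta^{\sigma/(s+4)}\Big].
\]
\end{corollary}

\begin{proof}
The closures of the bubbles are disjoint outside an event of probability $O(N^2\eps^3)$. Put
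\[
h=\max\{C_1N^{-1/3}\log^{4/3}N,\ (N\eps)^{1/(2s+11)}\}.
\]
Consider the grid boxes in $\Omega_2\times I$ with spatial side $h/2$ and frequency side $|\log h|^{-3}/2$. Each set $U\times J$ in (A1) contains one of them. Each box has probability at least $p_0=ch^3|\log h|^{-3}$, and $Np_0\ge cC_1^3\log N$. For $C_1$ large, Chernoff's inequality and a union bound give (A1) with $n=\lfloor Np_0/2\rfloor$, outside an event of probability $O(1/N)$.

The function $|z|^{-2}$ is locally integrable, and the integral of $t_j$ with respect to $\omega_j$ over a bounded interval is $O(\eps|\log\eps|)$. Hence $\mathbb E\,\Theta\le C\eps N^2|\log\eps|^2$. By Markov's inequality, (A2) holds with probability $1-O(|\log\eps|^{-1})$ if we set
\[
\beta^2=\eps N^2|\log\eps|^3/n\le C(N\eps)^{(2s+8)/(2s+11)}|\log\eps|^6 .
\]
Apply Theorem \ref{main} with an exponent in $(\sigma,s)$. The logarithms are absorbed because $N\eps\le\eps^{1-\gamma}$.
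\end{proof}

Now let $\eps\le N^{-p}$ and $\eta=N^{-p'}$, with $p>(2s+14)/3$ and $p'>(s+4)/3$. Then the error is $O((N^{-1}\log^4N)^{s/3})$. Also $\Theta\to0$ in probability, so Theorem \ref{lower} applies and matches this rate up to logarithms. In this regime, ignorance of the bubbles costs at most a power of $\log N$.

\section{Proof of Theorem \ref{main}}

We first show that, at most frequencies, a strong echo comes from a single bubble. It is then an unknown multiple of the vector of background fields at an unknown point. Next we show that these unlabelled vectors determine the medium, by Liouville's theorem on conformal maps. Finally we linearize to obtain the sharp rate. Throughout, $c$, $C$, $O(\cdot)$ and $\lesssim$ involve only the a priori constants, and $\alpha=1/2$.

\subsection{The background fields}
Set
\[
q^0=\rho^{1/2}\Delta\rho^{-1/2},\qquad q=q^0-\omega^2\rho/k,\qquad p=q+\omega^2 .
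\]
Then $p$ is supported in $\Om_1$, and $w=\rho^{-1/2}v$ satisfies $(\Delta-q)w=0$ and
\begin{equation}\label{LS}
Tw:=w+R_\omega(pw)=e^{i\omega\theta\cdot x},
\end{equation}
where $R_\omega$ is convolution with $e^{i\omega|x|}/(4\pi|x|)$. The operator $T$ is invertible on $C(\Om_2)$ for $\omega>0$, see \cite[Chapter 8]{CK}. The set of media is compact in $C^6\times C^4$. Hence $T^{-1}$ is holomorphic and uniformly bounded on a fixed complex neighbourhood $\cU$ of $I$. By the Schauder estimates, $w$ is uniformly bounded in $C^{5+\alpha}(\Omega_{R+2})$ for $\omega\in\cU$. In this norm it is continuous in the medium, Lipschitz in $\theta$ and holomorphic in $\omega$.

The outgoing inverse of $-\nabla\cdot\rho^{-1}\nabla-\omega^2k^{-1}$ is $G=\rho^{1/2}(-\Delta+q)^{-1}\rho^{1/2}$. All pairings are bilinear. For compactly supported $f$, reciprocity gives
\begin{equation}\label{recip}
4\pi(Gf)^\infty(\hat x)=\langle f,v(\cdot,-\hat x,\omega)\rangle .
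\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{jets}
There are $\hat x_1,\dots,\hat x_m\in\Gamma$ such that $V(z,\omega):=(w(z,-\hat x_l,\omega))_{l\le m}\in\C^m$ has the following properties, for every medium, every $\omega\in I$ and all $z,z'\in\Om_{R+1}$.
\begin{itemize}
\item[(a)] $|aV+\xi\cdot\nabla V+S:\nabla^2V|\ge c(|a|+|\xi|+|S|)$ at $z$, for all $a\in\C$, $\xi\in\C^3$ and complex symmetric trace-free matrices $S$.
\item[(b)] $|V(z)-\lambda V(z')|\ge c|z-z'|$ for all $\lambda\in\C$.
\end{itemize}
\end{lemma}

In particular $|V|\ge c$. We write $V^0$ for the vector $V$ of the homogeneous medium, whose components are plane waves.

\begin{lemma}\label{excite}
There is an integer $\nu\ge0$ such that, for every medium and every $z\in\Om_R$, each subinterval of $I$ of length $\tau\le c$ contains an interval of length $c\tau$ on which $|v(z,\theta,\cdot)|\ge c\tau^\nu$.
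\end{lemma}

\subsection{A priori estimates}
Equation \eqref{model} gives $u=v+\sum_jGf_j$, where
\begin{equation}\label{fj}
\langle f_j,\varphi\rangle=-\int_{D_j}\Big(\frac1{\eps^2\bar\rho_j}-\frac1\rho\Big)\nabla u\cdot\nabla\varphi+\omega^2\int_{D_j}\Big(\frac1{\eps^2\bar k_j}-\frac1k\Big)u\varphi .
\end{equation}
We equip $H^1(D_j)$ with the norm $\|\varphi\|_j^2=\int_{D_j}(|\nabla\varphi|^2+\eps^{-2}|\varphi|^2)$, and its dual with the dual norm $\|\cdot\|_*$. Let $\cN$ be convolution with $1/(4\pi|x|)$, and put $r_{ij}=|z_i-z_j|$. The following lemma is also proved in the appendix.

\begin{lemma}\label{green}
Let $\eps$ be small, $f\in H^1(D_j)^*$ and $F=\eps^{1/2}\|f\|_*$.
\begin{itemize}
\item[(a)] $F\lesssim\eps^{1/2}\|\cN f\|_j$ and $\|Gf-\rho(z_j)\cN f\|_j\lesssim\eps^{1/2}F$.
\item[(b)] If $r_{ij}\ge3M_0\eps$, then $\|Gf\|_i\lesssim\eps^{1/2}F/r_{ij}$. If $x\in\Omega_R$ and $|x-z_j|\ge2M_0\eps$, then $|Gf(x)|\lesssim F/|x-z_j|$.
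\item[(c)] There is $e_j\in H^1(D_j)^*$, independent of $f$, with $\|e_j\|_*\lesssim\eps^{1/2}$, $\langle e_j,1\rangle=\eps\capa B_j$ and $\langle e_j,\cN f\rangle=\langle f,1\rangle$.
\end{itemize}
\end{lemma}

For the sources \eqref{fj}, define
\[
Q_j=\langle f_j,1\rangle,\qquad F_j=\eps^{1/2}\|f_j\|_*,\qquad S_j=\sum_{i\ne j}F_i/r_{ij}.
\]
Since $\|1\|_j\lesssim\eps^{1/2}$, we have $|Q_j|\lesssim F_j$.

\begin{proposition}\label{one}
If $\eps$ is small and $r_{ij}\ge3M_0\eps$ for all $i\neq j$, then
\begin{gather}
F_j\lesssim|Q_j|+\eps(1+S_j),\label{FQ}\\
\rho(z_j)\Big(\frac{\omega_j^2}{\omega^2}-1\Big)Q_j=\eps\capa(B_j)\,v(z_j,\theta,\omega)+O\big(\eps(F_j+S_j+\eps)\big).\label{Q}
\end{gather}
\end{proposition}

\begin{proof}
Let $u_j$ be the mean of $u$ over $D_j$, and let $X=\|\nabla u\|_{L^2(D_j)}$. Poincar\'e's inequality gives $\|u-u_j\|_j\lesssim X$. Testing \eqref{fj} with $\overline{u-u_j}$, we get
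\[
\eps^{-2}X^2\lesssim\|f_j\|_*X+X^2+\eps^{5/2}|u_j|X,
\]
so $X\lesssim\eps^{3/2}F_j+\eps^{9/2}|u_j|$. Testing with $1$ gives $Q_j=\omega^2\eps|B_j|\bar k_j^{-1}u_j+O(\eps^3|u_j|+\eps^{5/2}X)$. Since $|Q_j|\lesssim F_j$, it follows that $\eps|u_j|\lesssim F_j$. Therefore
\begin{equation}\label{mean}
\|u-u_j\|_j\lesssim\eps^{3/2}F_j,\qquad Q_j=\omega^2\eps|B_j|\bar k_j^{-1}u_j+O(\eps^2F_j).
\end{equation}
Now restrict $u=v+\sum_iGf_i$ to $D_j$. By Lemma \ref{green}(a),(b) and $\|v-v(z_j)\|_j\lesssim\eps^{3/2}$,
\[
\rho(z_j)\cN f_j=u_j-v(z_j)+r,\qquad\|r\|_j\lesssim\eps^{1/2}(F_j+S_j+\eps).
\]
Lemma \ref{green}(a) gives $F_j\lesssim\eps|u_j|+\eps(1+F_j+S_j)$, and \eqref{mean} turns this into \eqref{FQ}. Pairing the same identity with $e_j$ gives
\[
\rho(z_j)Q_j=\eps\capa(B_j)(u_j-v(z_j))+O(\eps(F_j+S_j+\eps)).
\]
Eliminating $u_j$ by \eqref{mean} yields \eqref{Q}.
\end{proof}

\subsection{Estimation of the scattered field}
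Put $\cD(\hat x)=4\pi(u^\infty-v^\infty)(\hat x,\theta,\omega)$.

\begin{proposition}\label{cloud}
There is $b_0>0$ such that the following hold, uniformly in $\theta$, $\hat x$ and $N$, whenever $\eps\le b\le b_0$ and $\Lambda(\omega)\le b^2$.
\begin{itemize}
\item[(a)] If $t_i(\omega)\le b$ for all $i$, then $|\cD|+\sum_iF_i\lesssim b$.
\item[(b)] If $t_j(\omega)>b$, then $\sum_iF_i\lesssim b+|Q_j|$ and
\[
\cD(\hat x)=Q_j\,v(z_j,-\hat x,\omega)+O\big(b(1+|Q_j|)\big).
\]
\item[(c)] If $t_j(\omega)=1$, then $|v(z_j,\theta,\omega)|\lesssim|Q_j|+b$.
\end{itemize}
\end{proposition}

\begin{proof}
The frequencies $\omega_i$ lie in a fixed compact subset of $(0,\infty)$, so $t_i\ge c\eps$. Hence $\Lambda\le b^2$ implies $r_{il}\ge c\eps/b$, and Proposition \ref{one} applies.

Suppose that $t_j>b$, and let $i,l$ range over the other indices. We have $\sum_it_i/r_{ij}^2\le b^2/t_j\le b$, and thus $\sum_it_i\lesssim b$. In particular each $t_i$ is small and equals $\eps/|\omega-\omega_i|$. By \eqref{Q}, $|Q_i|\lesssim t_i(1+F_i+S_i)$, and then \eqref{FQ} gives $F_i\lesssim t_i(1+S_i)$. For $x_i=F_i/\sqrt{t_i}$ this reads
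\[
x_i\lesssim\sqrt{t_i}+\frac{\sqrt{t_i}}{r_{ij}}F_j+\sum_{l\ne i}\frac{\sqrt{t_it_l}}{r_{il}}\,x_l .
\]
The matrix in the last term has Hilbert--Schmidt norm at most $\sqrt\Lambda\le b$. For small $b_0$ we obtain $\|x\|_{\ell^2}\lesssim\sqrt b\,(1+F_j)$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\ne j}F_i+S_j\lesssim b(1+F_j).
\]
Then \eqref{FQ} gives $F_j\lesssim|Q_j|+\eps$. By \eqref{recip}, $\cD(\hat x)$ is the sum over all bubbles of $\langle f_i,v(\cdot,-\hat x)\rangle=Q_iv(z_i,-\hat x)+O(\eps F_i)$. This proves (b). If $t_j=1$, the left side of \eqref{Q} is $O(\eps|Q_j|)$, and (c) follows.

In case (a) we have $(\sum_it_i)^2\le b\sum_it_i+4R^2\Lambda$, so again $\sum_it_i\lesssim b$. The same argument applies with no distinguished index and no term $F_j$.
\end{proof}

\subsection{Matching the two clouds}
Consider two configurations as in Theorem \ref{main}, and put $\zeta=\eta+\beta$. We may assume that $\zeta$ is small, since otherwise (1) is trivial and (2) is vacuous for large $C$. By (A1), $N\gtrsim h^{-3}$ and $N\ge n$. Since $t_i\ge c\eps$, we have $\eps N^2\lesssim\Theta\le N\beta^2$. The same holds for the second cloud, so
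\begin{equation}\label{dilute}
\eps(N+\tilde N)\lesssim\beta^2,\qquad\eps\lesssim h^3\beta^2 .
\end{equation}

\begin{lemma}\label{match}
For all but at most $n-1$ of the indices $j$ with $\omega_j\in I$, there is $\omega\in I$ with $|\omega-\omega_j|\le\eps$ and the following property. If $a:=|v(z_j,\theta,\omega)|\ge C\zeta$, then for some $i$ and some $\lambda\in\C$,
\[
|\omega_j-\tilde\omega_i|\lesssim\eps/\beta,\qquad|V(z_j,\omega)-\lambda\tilde V(\tilde z_i,\omega)|\lesssim\zeta/a .
\]
\end{lemma}

\begin{proof}
Take $b=2\beta$, and let $Z\subset I$ be the set where $\Lambda>b^2$ or $\tilde\Lambda>b^2$. By (A2), $|Z|\le\eps n/2$.

\emph{Step 1: the background far fields are close.} Remove from $I$ the set $Z$ and all frequencies at which some $t_i$ or $\tilde t_i$ exceeds $b$. By \eqref{dilute}, the removed set has measure $O(\beta)$. On the remaining set, Proposition \ref{cloud}(a) and \eqref{data} give $|v^\infty-\tilde v^\infty|\lesssim\zeta$ at the receivers. As $v^\infty$ and $\tilde v^\infty$ are Lipschitz in $\omega$, this bound holds on all of $I$. Viewing $\cD,\tilde\cD$ as vectors indexed by the receivers, we conclude that $|\cD-\tilde\cD|\lesssim\zeta$ on $I$.

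\emph{Step 2: few lines are lost.} For $\omega_j\in I$, the line $L_j=\{\omega\in I:|\omega-\omega_j|\le\eps\}$ has length at least $\eps$. The number $\chi(\omega)$ of lines containing $\omega$ satisfies $\chi\le1+\chi(\chi-1)\le1+4R^2\Lambda$. Thus
\[
\eps\,\#\{j:L_j\subset Z\}\le\int_Z\chi\le\eps n/2+4R^2\eps n\beta^2<\eps n .
\]

\emph{Step 3.} For any other $j$, pick $\omega\in L_j\setminus Z$ and suppose that $a\ge C\zeta$ with $C$ large. Proposition \ref{cloud}(b),(c) gives
\[
\cD=QV(z_j,\omega)+O(\beta(1+|Q|)),\qquad|Q|\gtrsim a,
\]
with $Q=\rho(z_j)^{1/2}Q_j$. Hence $|\cD|$ and $|\tilde\cD|$ are both comparable to $|Q|$. This excludes case (a) for the second cloud. So $\tilde t_i(\omega)>b$ for some $i$, and $\tilde\cD=\tilde Q\tilde V(\tilde z_i,\omega)+O(\beta(1+|\tilde Q|))$. As $|\tilde V|\ge c$, we have $|\tilde Q|\lesssim|Q|$. Subtracting the two expansions and dividing by $Q$ proves the lemma.
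\end{proof}

\begin{lemma}\label{sample}
There is $\ell_0>0$ with the following property. Let $h\le\ell\le\ell_0$ and $\tau=|\log\ell|^{-5/2}$. For each $(z_0,\omega_0)\in\Om_2\times I$ there are $(z,\omega)\in\Omega_2\times I$, $\tilde z\in\Om_R$ and $\lambda=O(1)$ such that
\begin{equation}\label{sampleeq}
|z-z_0|\le2\ell,\qquad|\omega-\omega_0|\le2\tau,\qquad|V(z,\omega)-\lambda\tilde V(\tilde z,\omega)|\lesssim\zeta\tau^{-\nu}.
\end{equation}
The same is true with the two configurations exchanged.
\end{lemma}

\begin{proof}
Lemma \ref{excite} provides an interval $J\subset I$, within distance $\tau$ of $\omega_0$, on which $|v(z_0,\theta,\cdot)|\ge c\tau^\nu$. Its length is $c\tau\ge|\log h|^{-3}$. By (A1), at least $n$ bubbles have $z_j\in\Omega_2$, $|z_j-z_0|\le2h$ and $\omega_j\in J$. One of them is not exceptional in Lemma \ref{match}. For this bubble, $a\ge c\tau^\nu-C(\ell+\eps)\gtrsim\tau^\nu$ by \eqref{dilute}. If $a\ge C\zeta$, apply Lemma \ref{match}; then $\lambda$ is bounded because $|\tilde V|\ge c$. Otherwise $\zeta\tau^{-\nu}\gtrsim1$, and $\lambda=0$ will do.
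\end{proof}

\subsection{Rigidity of unlabelled fields}

\begin{proposition}\label{rigid}
Fix two media and $\omega\in I$. Suppose that for each $z\in\Omega_2$ the vector $V(z)$ is a multiple of $\tilde V(\tilde z)$ for some $\tilde z\in\Om_R$, and that the same holds with the media exchanged. Then $q=\tilde q$.
\end{proposition}

\begin{proof}
\emph{Step 1: the correspondence is conformal.} By Lemma \ref{jets}, $V$ and $\tilde V$ induce $C^5$ embeddings of $\Omega_{R+1}$ into complex projective space. Hence
\[
V=\lambda\,\tilde V\circ\Phi\quad\text{in }\Omega_2,
\]
where $\Phi:\Omega_2\to\Om_R$ is a $C^5$ immersion and $\lambda$ is a nowhere vanishing $C^5$ function. Apply $\Delta-q$ and use $\Delta\tilde V=\tilde q\tilde V$. We find that $(D\Phi\,D\Phi^T)_0:\nabla^2\tilde V$ lies in the span of $\tilde V$ and its first derivatives, where the subscript denotes the trace-free part. Lemma \ref{jets}(a) forces $D\Phi\,D\Phi^T=J^2\,\mathrm{Id}$ with $J>0$.

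By Liouville's theorem \cite{IM}, $\Phi$ is a M\"obius map. Thus $J$ is constant or has the form $c|z-z_*|^{-2}$. The Kelvin transform $U=J^{1/2}\tilde V\circ\Phi$ satisfies $\Delta U=J^2(\tilde q\circ\Phi)U$. Writing $V=\lambda_1U$, we get
\[
2\nabla\lambda_1\cdot\nabla U+\big(\Delta\lambda_1+(J^2\tilde q\circ\Phi-q)\lambda_1\big)U=0 .
\]
The vectors $U,\partial_1U,\partial_2U,\partial_3U$ are linearly independent. So $\lambda_1$ is constant and
\begin{equation}\label{conf}
q=J^2\,\tilde q\circ\Phi\quad\text{in }\Omega_2 .
\end{equation}
Exchanging the media gives a M\"obius map $\Psi$ with the same properties. If $\Phi(\Omega_2)$ or $\Psi(\Omega_2)$ meets $\Omega_2$, then by Lemma \ref{jets}(b) the two maps are inverse to each other on an open set, and hence everywhere.

\emph{Step 2: $\Phi$ and $\Psi$ are isometries.} Let $\Sigma=\Omega_2\setminus\Om_1$. If $\Phi$ sends a point of $\Sigma$ outside $\Om_1$, then \eqref{conf} gives $J=1$ on an open set, and $\Phi$ is an isometry. Suppose instead that $\Phi(\Sigma)\subset\Om_1$. Since $\Phi$ is an open map, $\Phi(\Omega_2)\subset\Om_1$. Then $\Psi=\Phi^{-1}$, and $\Psi$ sends $\Sigma$ outside $\Omega_2$. By the first case $\Psi$ is an isometry, which contradicts $\Phi(\Omega_2)\subset\Om_1$. So $\Phi$ is an isometry, and by symmetry so is $\Psi$.

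\emph{Step 3.} If both $\Phi(\Omega_2)$ and $\Psi(\Omega_2)$ miss $\Omega_2$, then \eqref{conf} and its counterpart give $p=\tilde p=0$, and we are done. Otherwise $\Psi=\Phi^{-1}$, and $p=\tilde p\circ\Phi$ on $\Omega_2\cup\Phi^{-1}(\Omega_2)$. Both sides vanish elsewhere, so $q=\tilde q\circ\Phi$ in $\R^3$. By unique continuation, $V=\lambda_1\tilde V\circ\Phi$ in $\R^3$. Scattered waves decay at infinity, so the plane waves agree: $V^0=\lambda_1V^0\circ\Phi$. Lemma \ref{jets}(b) for the homogeneous medium now gives $\Phi=\mathrm{Id}$.
\end{proof}

\subsection{The linearized problem}
Fix a medium. For $g\in C^4$ supported in $\Om_1$, let $W=-T^{-1}R_\omega(gV)$, so that $(\Delta-q)W=gV$. This is the first variation of $V$ when $q$ is changed by $g$.

Let $\mathsf J(z,\omega)$ be the $m\times4$ matrix with columns $V,\partial_1V,\partial_2V,\partial_3V$, and put $\mathsf J^\sharp(z,\omega)=\mathsf J(z,\bar\omega)^*$. For $z\in\Om_2$ define
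\[
P=\mathrm{Id}-\mathsf J(\mathsf J^\sharp\mathsf J)^{-1}\mathsf J^\sharp,\qquad E=PW .
\]
By Lemma \ref{jets}(a), after shrinking $\cU$, the matrix $P$ is holomorphic in $\omega\in\cU$ and bounded in $C^{4+\alpha}(\Om_2)$. It annihilates $V$ and $\nabla V$. Thus $E$ is the part of $W$ which cannot be explained by changing the strength or the position of a bubble. The next proposition shows that $g\mapsto E$ behaves like an injective elliptic operator of order $-4$.

\begin{proposition}\label{linear}
\begin{itemize}
\item[(a)] For $\omega\in I$, $\|g\|_{L^\infty}\lesssim\|E\|_{C^4(\Om_2)}$.
\item[(b)] For $\omega\in\cU$, $\|E\|_{C^{4+\alpha}(\Om_2)}\lesssim\|g\|_{C^\alpha}$.
\end{itemize}
\end{proposition}

\begin{proof}
For a complex function $\mu$ and a complex vector field $X$, direct computation gives
\begin{equation}\label{identity}
\begin{aligned}
(\Delta-q)(\mu V+X\cdot\nabla V)={}&\big(\Delta\mu+X\cdot\nabla q+\tfrac23q\dv X\big)V\\
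&+(2\nabla\mu+\Delta X)\cdot\nabla V+2\,\mathsf SX:\nabla^2V,
\end{aligned}
\end{equation}
where $\mathsf SX$ is the trace-free symmetric part of $\nabla X$.

(a) Put $\kappa=\|E\|_{C^4(\Om_2)}$, and write $W=\mu V+X\cdot\nabla V+E$ on $\Om_2$, with $\mu,X\in C^4$. Apply $\Delta-q$. The linear map in Lemma \ref{jets}(a) has a left inverse which is bounded in $C^2(\Om_2)$. So \eqref{identity} yields
\begin{equation}\label{three}
\|\mathsf SX\|_{C^2}+\|2\nabla\mu+\Delta X\|_{C^2}+\big\|g-\Delta\mu-X\cdot\nabla q-\tfrac23q\dv X\big\|_{L^\infty}\lesssim\kappa .
\end{equation}
The kernel of $\mathsf S$ consists of the conformal Killing fields \cite{IM},
\[
Y(x)=a_0+Ax+a_1x+2(a_2\cdot x)x-|x|^2a_2,\qquad A^T=-A .
\]
None of them is a nonzero homogeneous cubic. Hence $\nabla^3X\mapsto\nabla^2\mathsf SX$ is an injective map between finite-dimensional spaces, and $|\nabla^3X|\lesssim\kappa$. So $X$ is $O(\kappa)$-close in $C^3$ to its quadratic Taylor polynomial at $0$. This polynomial is in turn $O(\kappa)$-close to the kernel of $\mathsf S$. Thus $\|X-Y\|_{C^3}\lesssim\kappa$ for some $Y$ as above.

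Taking the divergence of the second term in \eqref{three} gives $\Delta\mu=O(\kappa)$. Consequently
\[
g=Y\cdot\nabla q+\tfrac23q\dv Y+O(\kappa).
\]
On $\Omega_2\setminus\Om_1$ we have $g=0$ and $q=-\omega^2$. Therefore the affine function $\dv Y=3a_1+6a_2\cdot x$ is $O(\kappa)$, and we may assume that $a_1=0$ and $a_2=0$. Then $\Delta X$ and $\nabla\mu$ are $O(\kappa)$. For some constant $\mu_0$ we obtain, uniformly on $\Om_2$,
\begin{equation}\label{gauge}
g=Y\cdot\nabla q+O(\kappa),\qquad W=\mu_0V+Y\cdot\nabla V+O(\kappa).
\end{equation}
Now $Y\cdot\nabla$ is a combination of generators of rigid motions, so it commutes with $R_\omega$. Differentiating $TV=V^0$ gives
\[
T(Y\cdot\nabla V)=Y\cdot\nabla V^0-R_\omega((Y\cdot\nabla q)V).
\]
Apply $T$ to the second relation in \eqref{gauge}, and use $TW=-R_\omega(gV)$ together with the first relation. The result is $\mu_0V^0+Y\cdot\nabla V^0=O(\kappa)$ on $\Om_2$. Lemma \ref{jets}(a) for the homogeneous medium gives $Y=O(\kappa)$. Hence $g=O(\kappa)$.

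(b) This time choose $\mu=-\cN g$ and $X=2\cN(\chi\nabla\mu)$, where $\chi$ is a cut-off equal to $1$ on $\Omega_3$. Then $\Delta\mu=g$ and $2\nabla\mu+\Delta X=0$ in $\Omega_3$, and $\|\mu\|_{C^{2+\alpha}(\Omega_3)}+\|X\|_{C^{3+\alpha}(\Omega_3)}\lesssim\|g\|_{C^\alpha}$. By \eqref{identity}, the remainder $W_1=W-\mu V-X\cdot\nabla V$ satisfies
\[
(\Delta-q)W_1=-\big(X\cdot\nabla q+\tfrac23q\dv X\big)V-2\,\mathsf SX:\nabla^2V\quad\text{in }\Omega_3 .
\]
The right side is $O(\|g\|_{C^\alpha})$ in $C^{2+\alpha}$, and $W_1$ is $O(\|g\|_{C^\alpha})$ in $L^\infty(\Omega_3)$. The interior Schauder estimate gives $\|W_1\|_{C^{4+\alpha}(\Om_2)}\lesssim\|g\|_{C^\alpha}$. Since $E=PW_1$, this proves (b).
\end{proof}

\subsection{End of the proof}
Put $g=q-\tilde q$ and
\[
\delta=\|q^0-\tilde q^0\|_{L^\infty}+\|\rho/k-\tilde\rho/\tilde k\|_{L^\infty}.
\]
Since $g$ is affine in $\omega^2$, the number $\delta$ is comparable to $\max_{\omega\in I}\|g\|_{L^\infty}$. By interpolation, $\|g\|_{C^\alpha}\lesssim H:=\delta^{1-\alpha/s}$ for $\omega\in\cU$.

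\emph{Step 1: $\delta$ tends to $0$ with $h$ and $\zeta$, uniformly.} Otherwise there is a sequence of pairs of configurations with $h,\zeta\to0$ and $\delta\ge\delta_0>0$. By compactness we may assume that the media converge in $C^6\times C^4$. Pass to the limit in \eqref{sampleeq} with $\ell$ fixed, and then let $\ell\to0$. The limit media satisfy the hypothesis of Proposition \ref{rigid} at every $\omega\in I$. So they have $\delta=0$, a contradiction. From now on we may assume that $\delta$ is small.

\emph{Step 2: $E$ is small at the sample points.} Define $W,P,E$ from the second medium and this $g$. Equation \eqref{LS} gives
\begin{equation}\label{born}
|V-\tilde V|\lesssim\delta,\qquad|V-\tilde V-W|\lesssim\delta^2\qquad\text{on }\Om_R\times I .
\end{equation}
Let $h\le\ell\le\ell_0$ and $\zeta_*=\zeta\tau^{-\nu}$, and let $z,\omega,\tilde z,\lambda$ be as in \eqref{sampleeq}. By \eqref{born} and Lemma \ref{jets}(b), $|z-\tilde z|\lesssim\delta+\zeta_*$. As $P(z)$ annihilates $\tilde V(z)$ and $\nabla\tilde V(z)$, Taylor's formula gives $|P(z)\tilde V(\tilde z)|\lesssim|z-\tilde z|^2$. Moreover $E=PV+O(\delta^2)$. Hence
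\begin{equation}\label{atsample}
|E(z,\omega)|\lesssim\delta^2+\zeta_* .
\end{equation}
(If $\zeta_*\ge1$, this holds simply because $E$ is bounded.)

\emph{Step 3: $E$ is small everywhere.} Let $\mathsf A=\max|E|$ over $\Om_2\times I$. By Proposition \ref{linear}(b) and interpolation in $z$,
\[
|\nabla_zE|\lesssim(L\ell)^{-1}\mathsf A+(L\ell)^{3+\alpha}H\qquad\text{if }L\ell\le1 .
\]
Also, $E(z,\cdot)$ is holomorphic and $O(H)$ in $\cU$. It is therefore within $Ce^{-cK}H$, in $C^1(I)$, of a polynomial of degree $K$. Markov's inequality for polynomials gives
\[
|\partial_\omega E|\lesssim K^2\mathsf A+e^{-cK}H
\]
with a smaller $c$. Compare a point where $\mathsf A$ is attained with the nearby point given by Lemma \ref{sample}. Using \eqref{atsample},
\[
\mathsf A\lesssim\delta^2+\zeta_*+(L^{-1}+\tau K^2)\mathsf A+\big(L^{3+\alpha}\ell^{4+\alpha}+e^{-cK}\big)H .
\]
Fix $L$ large, and take $K=\lceil C|\log\ell|\rceil$ so that $e^{-cK}\le\ell^5$. Then $\tau K^2\lesssim|\log\ell|^{-1/2}$. After decreasing $\ell_0$, we get $\mathsf A\lesssim\delta^2+\zeta_*+\ell^{4+\alpha}H$.

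\emph{Step 4: conclusion.} By interpolation, $\|E\|_{C^4}\lesssim\ell^{-4}\mathsf A+\ell^\alpha H$ for each $\omega\in I$. Proposition \ref{linear}(a) now gives
\[
\delta\le C\ell^{-4}\big(\delta^2+\zeta|\log\ell|^{5\nu/2}\big)+C\ell^\alpha\delta^{1-\alpha/s},\qquad h\le\ell\le\ell_0 .
\]
Choose $\ell=c_0\delta^{1/s}$, where $Cc_0^\alpha=1/4$. If $\ell<h$, then $\delta\lesssim h^s$. Otherwise the inequality applies, and its last term equals $\delta/4$. The term $C\ell^{-4}\delta^2=O(\delta^{2-4/s})$ is also at most $\delta/4$, since $s>4$ and $\delta$ is small. We are left with $\delta^{1+4/s}\lesssim\zeta|\log\delta|^{5\nu/2}$. In both cases $\delta\lesssim\mathcal E$.

The function $y=(\tilde\rho/\rho)^{1/2}$ equals $1$ on $\partial\Omega_1$ and solves
\[
\nabla\cdot(\tilde\rho^{-1}\nabla y)=(\rho\tilde\rho)^{-1/2}(q^0-\tilde q^0).
\]
The maximum principle gives $\|y-1\|_{L^\infty}\lesssim\delta$. Together with the bound on $\rho/k-\tilde\rho/\tilde k$, this proves (1).

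For (2), note that in Lemma \ref{match} we have $a=|v(z_j,\theta,\omega_j)|+O(\eps)$, and $\eps\lesssim\zeta$. That lemma and \eqref{born} give $|\tilde V(z_j,\omega)-\lambda\tilde V(\tilde z_i,\omega)|\lesssim\delta+\zeta/a$. Lemma \ref{jets}(b) completes the proof. \qed

\section{Proof of Theorem \ref{lower}}

We hide a perturbation in a ball which contains no bubble. Since $\rho\equiv1$, the quantities $\omega_j$ and $\Theta$ do not depend on $k$.

\subsection{A priori estimates}
Each $t_i$ changes by at most a factor $2$ on an interval of length $\eps$. So $\Lambda\le4\Theta$ on $I$. If $c$ is small, Proposition \ref{cloud} then applies at every $\omega\in I$, with a fixed small $b$.

We claim that $\sum_iF_i\lesssim1$ for every incident direction. Only case (b) needs an argument. By Lemma \ref{jets} and the Lipschitz dependence on the direction, $\|v(z_j,\cdot,\omega)\|_{L^2(\Sp)}\gtrsim1$. Hence, for $b$ small,
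\[
|Q_j|\lesssim1+\|u^\infty\|_{L^2(\Sp)},\qquad|u^\infty|\lesssim1+|Q_j| .
\]
The coefficients are real, so the optical theorem gives $\|u^\infty\|_{L^2(\Sp)}^2=4\pi\omega^{-1}\operatorname{Im}u^\infty(\theta,\theta,\omega)$. Thus $|Q_j|^2\lesssim1+|Q_j|$, and the claim follows.

Let $r=c_1(N+1)^{-1/3}$ with $c_1$ small. By the pigeonhole principle, some ball $B(x_0,3r)\subset\Omega_1$ contains no centre. For $N\ge2$ we have $\eps N^2\lesssim\Theta$, so $r\ge2M_0\eps$ for every $N$ if $c$ is small. Lemma \ref{green}(b) gives, for every $k$ satisfying the Conditions,
\begin{equation}\label{hole}
|u|\lesssim r^{-1}\quad\text{in }B(x_0,2r).
\end{equation}

\subsection{Construction of the two media}
Let $K\ge1$ be an integer, and let $L$ be the least integer with $L^3>K^5$. Fix a smooth bump of height $1$. Place $L^3$ disjoint copies $\psi_i$ of it, scaled to size comparable to $r/L$, in $B(x_0,r/2)$. For $y\in\partial[-1,1]^{L^3}$ put
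\[
g_y=c_2(r/L)^s\sum_iy_i\psi_i,\qquad k_y=(1+g_y)^{-1}.
\]
For small $c_2$ these moduli satisfy the Conditions, and $\|k_y-k_{-y}\|_{L^\infty}\gtrsim(r/L)^s$.

Let $Y_1,\dots,Y_{K^2}$ be a real orthonormal basis of the spherical harmonics of degree less than $K$. Let $U_{y,i}$ solve $\Delta U+\omega^2(1+g_y)U=0$ in $B(x_0,r)$, with boundary value $Y_i((x-x_0)/r)$. As $c_1$ is small, this Dirichlet problem is uniformly well posed in $L^\infty$ for complex $|\omega|\le2\max I$. Set
\[
m_{il}(y,\omega)=\int g_y\,U_{y,i}\,U_{-y,l}\,dx .
\]
This function is holomorphic in $\omega$, real for real $\omega$, and bounded by $Cr^3K^2$. By Green's formula, $2\omega^2m_{il}$ is a matrix element of the difference of the Dirichlet-to-Neumann maps for $-y$ and $y$. These maps are symmetric, so $m_{il}$ is odd in $y$.

The first $K$ Taylor coefficients at $\omega=0$ of all the $m_{il}$ define a continuous odd map from a topological sphere of dimension $L^3-1\ge K^5$ into $\R^{K^5}$. By the Borsuk--Ulam theorem, it vanishes at some $y$. For this $y$, Cauchy's estimates give $|m_{il}|\lesssim r^3K^22^{-K}$ on $I$.

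Let $u_{\pm}$ be the total fields for $k_{\pm y}$ in the presence of the cloud. Reciprocity gives
\[
u_+^\infty(\hat x,\theta,\omega)-u_-^\infty(\hat x,\theta,\omega)=\frac{\omega^2}{2\pi}\int g_y\,u_+(x,\theta,\omega)\,u_-(x,-\hat x,\omega)\,dx .
\]
In the annulus $r/2<|x-x_0|<2r$, the fields $u_\pm$ solve $\Delta u+\omega^2u=0$ and obey \eqref{hole}. By interior analyticity after rescaling, their traces on $\partial B(x_0,r)$ are within $Cr^{-1}e^{-cK}$, uniformly, of their expansions in $Y_1,\dots,Y_{K^2}$. The coefficients of these expansions are $O(r^{-1})$. The integral is therefore $O(rK^62^{-K}+re^{-cK})$.

The same argument, with the same $y$, applies without the cloud. Choosing $K=\lceil C|\log\eta|\rceil$ makes both differences at most $\eta/2$. Since $L\lesssim K^{5/3}$, the theorem follows. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{jets}]
Fix a medium and $\omega\in I$. Let $f$ be one of the distributions
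\[
a\delta_z+\xi\cdot\nabla\delta_z+S:\nabla^2\delta_z\quad(\operatorname{tr}S=0),\qquad\quad a\delta_z+a'\delta_{z'}\quad(z\ne z').
\]
Suppose that $f$ annihilates $w(\cdot,-\hat x,\omega)$ for all $\hat x\in\Gamma$. We claim that $f=0$.

Since $f\in H^{-4}$, the outgoing solution of $(-\Delta+q)\varphi=f$ exists by duality and lies in $H^{-2}_{loc}$. By reciprocity its far field vanishes on $\Gamma$, and by analyticity it vanishes on $\Sp$. Rellich's lemma and unique continuation show that $\varphi$ is supported in $\{z,z'\}$. Derivatives of Dirac masses are not in $H^{-2}(\R^3)$, so $\varphi$ is a combination of $\delta_z$ and $\delta_{z'}$. If $\varphi\neq0$, the second-order part of $f$ at one of these points is a nonzero multiple of the Laplacian. This is impossible, and the claim follows.

Thus, for each medium, frequency and point, finitely many directions in $\Gamma$ make the linear map in (a) injective. Injectivity is an open condition and survives the addition of directions. Compactness now gives one finite set of directions for which (a) holds uniformly. Since
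\[
V(z)-\lambda V(z')=(1-\lambda)V(z')+(z-z')\cdot\nabla V(z')+O(|z-z'|^2),
\]
property (b) follows when $|z-z'|\le r_0$, for some $r_0>0$. For $|z-z'|\ge r_0$, the claim and compactness provide finitely many further directions for which $V(z)$ and $V(z')$ are uniformly linearly independent. Adding directions preserves the lower bounds already obtained.
\end{proof}

\begin{proof}[Proof of Lemma \ref{excite}]
The operator $T$ is also invertible at $\omega=0$. Indeed, if $Tw=0$, then $\rho^{1/2}w$ solves $\nabla\cdot\rho^{-1}\nabla(\rho^{1/2}w)=0$ and decays at infinity, so it vanishes. At $\omega=0$ the solution of \eqref{LS} is $\rho^{-1/2}$. Hence $v(z,\theta,\cdot)$ is analytic on $[0,\infty)$ and equals $1$ at $0$, so all its zeros have finite order. By compactness there is $\nu$ such that $\sum_{i\le\nu}|\partial_\omega^iv(z,\theta,\omega)|\ge c$ for all media, $z\in\Om_R$ and $\omega\in I$.

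On an interval $[\omega_0,\omega_0+\tau]$, write $v(z,\theta,\omega_0+\tau x)=\Pi(x)+O(\tau^{\nu+1})$, where $\Pi$ has degree at most $\nu$. By equivalence of norms, $\max_{[0,1]}|\Pi|\gtrsim\tau^\nu$, and $|\Pi|$ exceeds half of its maximum on an interval of length $c$. For small $\tau$ the remainder is negligible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
The H\"older and Sobolev inequalities give $\|\varphi\|_j\lesssim\|\nabla\varphi\|_{L^2(\R^3)}$ for decaying $\varphi$. Conversely, each $\varphi\in H^1(D_j)$ has a compactly supported extension with $\|\nabla\varphi\|_{L^2(\R^3)}\lesssim\|\varphi\|_j$. The constants are uniform, by scaling and the bi-Lipschitz assumption. Hence $\|f\|_*$ is comparable to $\|\nabla\cN f\|_{L^2}$. Since $\|\nabla\cN f\|_{L^2}^2=\langle f,\overline{\cN f}\rangle\le\|f\|_*\|\cN f\|_j$, the first part of (a) follows.

Let $\varphi_0=\cN(\rho^{1/2}f)$. We have $\|\varphi_0\|_j+\|\varphi_0\|_{L^6}\lesssim\eps^{-1/2}F$. For $|x-z_j|\ge2M_0\eps$, testing against the kernel gives
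\begin{equation}\label{point}
|\varphi_0(x)|+|x-z_j|\,|\nabla\varphi_0(x)|\lesssim F/|x-z_j| .
\end{equation}
These bounds imply $\|\varphi_0\|_{L^2(\Omega_{R+3})}\lesssim F$. Take $\chi\in C_c^\infty(\Omega_{R+3})$ equal to $1$ on $\Omega_{R+2}$. The function $\varphi_1=(-\Delta+q)^{-1}(\rho^{1/2}f)-\chi\varphi_0$ is outgoing and satisfies
\[
(-\Delta+q)\varphi_1=2\nabla\chi\cdot\nabla\varphi_0+\varphi_0\Delta\chi-q\chi\varphi_0 .
\]
The right side is $O(F)$ in $L^2$, so $\|\varphi_1\|_{H^2(\Omega_{R+1})}\lesssim F$. Thus $|\varphi_1|\lesssim F$ in $\Omega_{R+1}$, and for every $i$,
\[
\|\varphi_1\|_i\lesssim\eps^{1/2}\|\varphi_1\|_{L^\infty(D_i)}+\eps\|\nabla\varphi_1\|_{L^6(D_i)}\lesssim\eps^{1/2}F .
\]
In $\Omega_{R+1}$ we have $Gf=\rho^{1/2}(\varphi_0+\varphi_1)$, so (b) follows from \eqref{point}. Multiplication by $\rho^{1/2}-\rho(z_j)^{1/2}$ has norm $O(\eps)$ on $H^1(D_j)$ and on its dual. This gives the second part of (a).

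Finally, let $\psi$ be the capacitary potential of $D_j$, and set $\langle e_j,\varphi\rangle=\int_{\R^3}\nabla\psi\cdot\nabla\varphi$. This does not depend on the extension of $\varphi$, because $\psi$ is harmonic outside $\overline{D_j}$. We have $\|\nabla\psi\|_{L^2}^2=\eps\capa B_j$ and $\psi=1$ on $D_j$, and (c) follows.
\end{proof}

\end{document}
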